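# Linearised Higher Variational Equations of Minimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual linearisation $\mathrm{LVE}^k_\psi$ of the order-$k$ variational equations of an $n$-dimensional system has about $n^k/k!$ unknowns for large $n$. We construct an explicit linear system over the same field with only $O(n^{\lfloor k/2\rfloor+1})$ unknowns. Fixed algebraic formulae recover from it the solutions, monodromy matrices and Galois group of $\mathrm{LVE}^k_\psi$. For every $k$ its size is asymptotically optimal, leading constant included, both for general and for Hamiltonian systems. We also prove that the gain requires an enlargement of the Picard–Vessiot extension: without one, $n^k/k!$ is asymptotically best possible.

## 1. Motivation and first definitions

### 1.1 Introduction

Morales-Ruiz, Ramis and Simó [11] proved that if a Hamiltonian system is meromorphically Liouville integrable near a non-constant solution, then the Galois groups of all variational equations along that solution have abelian identity components. The variational equations of order $k\ge2$ are non-linear, so they are first embedded in a linear system. Simon [13] gave closed formulae for this system, its fundamental matrix and its monodromy.

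The size of the system is a recognised obstacle to its use [2, §2.2]. This paper determines how small a linearisation can be and constructs one of that size. Systems are not assumed Hamiltonian unless this is stated.

### 1.2 Variational equations and their linearisations

Let $\psi$ be a non-constant solution, defined near $t_0$, of a holomorphic system $\dot z=X(z)$ on an open subset of $V=\mathbb C^n$. Let $\varphi$ be the flow.

**Notation 1.1.**

1. $S^jV$ is the $j$-th symmetric power of $V$, and $\odot$ is the symmetric product. Through $z\mapsto z^{\odot j}$, linear maps on $S^jV$ are identified with homogeneous polynomial maps of degree $j$.
2. $d_{n,j}=\binom{n+j-1}{j}$ and $D_{n,k}=\sum_{j=1}^kd_{n,j}=\binom{n+k}{k}-1$.
3. $A_j=D^jX(\psi)$, and $Y_j$ is defined by
$$\varphi(t-t_0,\psi(t_0)+z)=\psi(t)+\sum_{j\ge1}\tfrac1{j!}Y_j(t)z^{\odot j}.$$
4. $K$ is the differential field generated over $\mathbb C$ by $t$, $\psi$ and the entries of the $A_j$. We put $L_k=K(Y_1,\dots,Y_k)$.
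5. Throughout, $k\ge2$ and $h=\lfloor k/2\rfloor+1$.

The main result of [13] describes a linear system $\mathrm{LVE}^k_\psi$ on $S^kV\oplus\dots\oplus V$. Its block from $S^sV$ to $S^rV$ is $\binom s{r-1}A_{s-r+1}\odot\mathrm{Id}^{\odot(r-1)}$ for $r\le s$, and zero otherwise. Its principal fundamental matrix $\Phi_k$ is a fixed polynomial in $Y_1,\dots,Y_k$, with last block row $(Y_k,\dots,Y_1)$. It therefore has size $D_{n,k}$ and Picard–Vessiot extension $L_k$.

**Definition 1.2.** A **linearisation** of order $k$ and size $d$ is a system $\dot\xi=B\xi$, $B\in\mathrm{Mat}_d(K)$, whose Picard–Vessiot extension contains a copy of $L_k$. It is **exact** if that extension is isomorphic to $L_k$.

We denote by $\Lambda(n,k)$ the least $d$ such that every pair $(X,\psi)$ in dimension $n$ has a linearisation of size at most $d$. For even $n$, $\Lambda^H(n,k)$ is defined in the same way using Hamiltonian systems only.

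### 1.3 Earlier work and main result

The system $\mathrm{LVE}^k_\psi$ is a truncation of Carleman's embedding [4]. It is the system used in [2, 14]. The reduction algorithms of [2, 6] exploit its triangular form, but their gauge transformations preserve its size. Passing to normal variational equations [5, §B.5] removes one variable. Recent work on Carleman's method removes duplicated monomials [1], as symmetric powers already do. To our knowledge, all earlier general constructions have size of order at least $n^k$ for fixed $k$.

**Theorem 1.3.**

**(a)** *There is an explicit block-triangular linearisation whose matrix is a fixed linear function of $A_1,\dots,A_k$ and whose size is $O(k^44^kd_{n,h})$, with an absolute implied constant. A fixed map carries its principal fundamental matrix, monodromy matrices and Galois group onto those of $\mathrm{LVE}^k_\psi$. Conversely, $\Lambda(n,k)\ge\binom{n-1}h$ whenever $n>5k$.*

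**(b)** *For fixed $k$,*
$$\boxed{\Lambda(n,k)=c_k\frac{n^h}{h!}+O(n^{h-1}),\qquad \Lambda^H(n,k)=c_k^H\frac{n^h}{h!}+O(n^{h-1}),}$$
*with the constants below. These sizes are attained by explicit systems with the properties in* (a).

| | $k$ even, $k\ne4$ | $k$ odd, $k\neq5$ | $k=4$ | $k=5$ |
|---|---|---|---|---|
| $c_k$ | $1$ | $h+1$ | $3$ | $7$ |
| $c_k^H$ | $1$ | $2$ | $1$ | $3$ |

**(c)** *If only exact linearisations are allowed, both quantities become $n^k/k!+O(n^{k-1})$.*

**(d)** *For fixed $n\ge3$, $\Lambda(n,k)$ lies between two positive constant multiples of $k^{n-1}$.*

Several ingredients have known antecedents. Lemma 3.1 is a version for flows of Wigner's $2n+1$ rule with Lagrange multipliers; see [8]. The transfer of factors in §3.2 is an integration by parts. Its combinatorial form is the reversal of an edge in a tree, as in [12, 15]. Lemma 3.2 refines the familiar one-third/two-thirds splitting of a tree. The upper bound in (d) is essentially the normal variational equation. Dimension bounds for non-linear actions of jet groups, a different problem from that of §4, appear in [9].

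## 2. Graded families and their folding

### 2.1 Definition

Let $\mathfrak n$ be the space of polynomial vector fields on $V$ with terms of degrees $2,\dots,k$. The group $\mathrm{GL}(V)$ acts on it by $(g\cdot f)(z)=gf(g^{-1}z)$. Put
$$\alpha(t)=\sum_{j=2}^k\tfrac1{j!}A_jz^{\odot j},\qquad f=Y_1^{-1}\cdot\alpha=f_2+\dots+f_k,\qquad w_j=\tfrac1{j!}Y_1^{-1}Y_jz^{\odot j}.$$
Thus $w_1=z$. Write $u=w_1+\dots+w_k$, and let $[\,\cdot\,]_j$ denote the part of degree $j$. The variational equations become
$$\dot w_j=[f(u)]_j,\qquad w_j(t_0)=0,\qquad 2\le j\le k.\tag{1}$$

A **tensor space of rank $e$** is a tensor product of symmetric powers of $V$ and $V^*$ whose exponents add up to $e$. Its dimension is at most $n^e$.

**Definition 2.1.** A **graded family** is a finite collection of functions $x_b(t,z)$, called blocks. Each $x_b$ takes values in a tensor space $E_b$ of rank $e_b$ and is a homogeneous polynomial of degree $l_b$ in $z$. One block is $x_0=1$, and all the others vanish at $t_0$. They satisfy
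$$\dot x_b=\sum_cC_{bc}(f(t),z)\,x_c,\qquad C_{0c}=0,\tag{2}$$
where the maps $C_{bc}:\mathfrak n\times V\to\mathrm{Hom}(E_c,E_b)$ do not depend on $X$, $\psi$ or $t$, and:

1. $C_{bc}$ is linear in $f$ and polynomial homogeneous of degree $l_b-l_c$ in $z$. In particular it is zero if $l_b<l_c$.
2. $C_{bc}$ is $\mathrm{GL}(V)$-equivariant.
3. The matrix $(C_{bc})$ is strictly triangular for some ordering of the blocks.

The family is **complete** if the coefficients of $w_2,\dots,w_k$ are fixed polynomials in the coefficients of the $x_b$.

Condition 3 follows from the other two. Indeed, a scalar $\zeta$ acts on $E_b$ by a power $\zeta^{\gamma_b}$, and $f_j$ can occur in $C_{bc}$ only if $l_b-\gamma_b=l_c-\gamma_c+j-1$.

For Hamiltonian systems we also use the definition with $\mathrm{Sp}(V)$ and Hamiltonian fields in place of $\mathrm{GL}(V)$ and $\mathfrak n$. Condition 3 must then be checked separately.

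### 2.2 Folding

System (2) contains the parameter $z$. We remove it by placing $s$ factors of $z$ in the initial condition and treating any further factors as dual indices. For $s\ge0$ let $\mathcal M=\bigoplus_b\mathcal M_b$, where
$$\mathcal M_b=\begin{cases}E_b\otimes S^{s-l_b}V,&l_b\le s,\\ E_b\otimes S^{l_b-s}V^*,&l_b>s.\end{cases}\tag{3}$$
In the second case we regard elements of $\mathcal M_b$ as $E_b$-valued polynomials in a new variable $y\in V$.

Let $\widehat C_{bc}$ be the polarisation of $C_{bc}$, so that $\widehat C_{bc}(f;z^{\odot(l_b-l_c)})=C_{bc}(f,z)$. Define $\rho(f)\in\mathrm{End}\,\mathcal M$ by the following maps $\mathcal M_c\to\mathcal M_b$:
$$\begin{aligned}
x\otimes z^{\odot(s-l_c)}&\longmapsto C_{bc}(f,z)x\otimes z^{\odot(s-l_b)},&&l_c\le l_b\le s,\\
x\otimes z^{\odot(s-l_c)}&\longmapsto \widehat C_{bc}\big(f;z^{\odot(s-l_c)}\odot y^{\odot(l_b-s)}\big)x,&&l_c\le s<l_b,\\
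x(y)&\longmapsto C_{bc}(f,y)\,x(y),&&s<l_c\le l_b.
\end{aligned}\tag{4}$$
The first two rules define linear maps because their right-hand sides are homogeneous of degree $s-l_c$ in $z$. The map $\rho$ is linear and equivariant, and its values are strictly block-triangular.

Write $Y_1^{\mathcal M}$ for the group action of $Y_1$ on $\mathcal M$, and $(A_1)_{\mathcal M}$ for the Lie algebra action of $A_1$. The **system folded at level $s$** is
$$\boxed{\dot\xi=\big((A_1)_{\mathcal M}+\rho(\alpha(t))\big)\,\xi.}\tag{5}$$
Its coefficients lie in $K$. If no $\mathcal M_b$ equals $V$, we append the first variational equation as a direct summand. Then $Y_1$ is always a diagonal block of the principal fundamental matrix $\Psi$ of (5).

**Lemma 2.2.** *If the family is complete, then* (5) *is a linearisation. More precisely, $\Phi_k=\pi(\Psi)$, where $\pi$ is a fixed polynomial in the entries of $\Psi$ and in $1/\det Y_1$.*

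*Proof.* By equivariance, $U=(Y_1^{\mathcal M})^{-1}\Psi$ satisfies $\dot U=\rho(f)U$ and $U(t_0)=\mathrm{Id}$. Consider the solution $Uz^{\odot s}$, with initial value $z^{\odot s}\in\mathcal M_0$.

Its components with $l_b\le s$ form a closed subsystem. By the first line of (4) and uniqueness, they equal $x_b\otimes z^{\odot(s-l_b)}$. Evaluate the other components at $y=z$. By the last two lines of (4), the results satisfy the remaining equations of (2) with zero initial values, so they equal the remaining $x_b$.

The coefficients of every $x_b$ are therefore fixed linear functions of $U$. Completeness gives the $w_j$, hence the $Y_j$ and $\Phi_k$. $\square$

Call a block **thin** if
$$e_b<l_b\qquad\text{and}\qquad e_b+l_b<2h.$$
When a thin block is folded at level $h$, its rank becomes $e_b+|h-l_b|\le h-1$. It then contributes $O(n^{h-1})$ to the size. We shall construct a complete family in which all but at most three blocks are thin.

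## 3. Higher-order variational equations

### 3.1 Two preliminary lemmas

Write $(Du)^{-1}=\sum_{a\ge0}P_a$, with $P_a$ homogeneous of degree $a$ in $z$ and $P_0=\mathrm{Id}$. The coefficients of $P_a$ are polynomials in those of $w_2,\dots,w_{a+1}$. Put
$$F_i=[f(u)]_i,\qquad J_c=[Df(u)]_c.$$
The first is a polynomial in $w_1,\dots,w_{i-1}$ and the second is a polynomial in $w_1,\dots,w_c$. By (1),
$$\dot P_b=-\sum_{a<b}P_aJ_{b-a},\qquad b<k.\tag{6}$$

**Lemma 3.1.** *Let $2\le j\le k$, $q=\lfloor j/2\rfloor$ and $\tau_j=\sum_{i=q+1}^jP_{j-i}w_i$. Then*
$$\dot\tau_j=\sum_{0\le a<j/2}P_a\,[f(w_1+\dots+w_q)]_{j-a}.$$
*The $w_j$ are recovered polynomially from the $\tau_j$ by the recursion*
$$w_j=\tau_j-\sum_{q<i<j}P_{j-i}w_i.\tag{7}$$

*Proof.* Let $\bar u=w_1+\dots+w_q$. Terms at least quadratic in $u-\bar u$ have degree at least $2q+2>j$. Also, $J_c$ depends only on $\bar u$ when $c\le j-q-1\le q$. Taylor's formula therefore gives
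$$\dot w_i=[f(\bar u)]_i+\sum_{q<i'<i}J_{i-i'}w_{i'},\qquad q<i\le j.$$
Multiply by $P_{j-i}$ and sum over $i$. By (6), the resulting double sum equals $-\sum_{i'}\dot P_{j-i'}w_{i'}$. This proves the first formula. The sum in (7) involves only $w_1,\dots,w_{j-1}$, which proves the second assertion. $\square$

In this section a **partition** is a finite, possibly empty, multiset $\lambda$ of integers $\ge2$. It has sum $|\lambda|$ and $\#\lambda$ parts. If $i$ has multiplicity $m_i$ in $\lambda$, put
$$S^\lambda V=\bigotimes_iS^{m_i}V,\qquad w^\lambda=\bigotimes_iw_i^{\odot m_i}.$$
For integers $i\ge0$ let $\kappa(i)=\lfloor3i/2\rfloor$, and let $\kappa(\lambda)$ be the sum of $\kappa$ over the parts of $\lambda$. The function $\kappa$ is increasing and superadditive. For $i\ge2$ we have $\kappa(i)\ge i+1$, with equality only for $i=2,3$.

**Lemma 3.2.** *Let $j\ge2$, $h_j=\lfloor j/2\rfloor+1$ and $0\le a<j/2$. Let $\nu$ be a partition with parts at most $j/2$ and $a+|\nu|\le j$. Then the parts of $\nu$ can be divided into two partitions $\lambda,\mu$ such that*
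$$\kappa(a)+\kappa(\mu)\le j-2,\qquad\kappa(\lambda)\le2h_j,$$
*and all parts of $\lambda$ are even if $\kappa(\lambda)=2h_j$.*

*Proof.* Give each part $i$ the mass $\kappa(i)$, and add a marked item of mass $\kappa(a)+2$. Every mass is at most $j$. For the marked item this is immediate if $j\le4$, and follows from $3(j-1)/4+2\le j$ if $j\ge5$. The total mass $W$ satisfies
$$W\le\kappa(j)+2=j+h_j+1.$$

Start with one group per item. Merge two groups whenever their combined mass is at most $j$. At the end, any two groups have combined mass at least $j+1$. Since $W<2j+2$, at most three groups remain.

Let $\mu$ consist of the parts in the marked group and $\lambda$ of all other parts. The first inequality holds by construction. If there are at most two groups, then $\kappa(\lambda)\le j<2h_j$. Otherwise let the masses be $W_0,W_1,W_2$, with $W_0$ marked. Then
$$\kappa(\lambda)=2W-(W_0+W_1)-(W_0+W_2)\le2h_j.$$

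Equality forces $W_1=W_2$ and $W-2=\kappa(j)\ge(3j-1)/2$. If $\nu$ has $o$ odd parts, then $W-2\le(3j-o)/2$, so $o\le1$. Modulo $3$, $\kappa(i)$ is $0$ for even $i$ and $1$ for odd $i$. Hence $W_1=W_2$ excludes an odd part in $\lambda$. $\square$

### 3.2 Structure

Our family has two kinds of blocks.

**Forward blocks.** Let $\mathcal A$ be the set of partitions $\lambda$ with parts at most $h-1$ such that either $\kappa(\lambda)<2h$, or $\kappa(\lambda)=2h$ and all parts are even. The forward blocks are the $w^\lambda$ with $\lambda\in\mathcal A$. The block $w^\lambda$ has rank $\#\lambda$ and degree $|\lambda|$, and $w^\emptyset=1$.

Differentiation by (1) replaces a part $i$ by smaller parts whose sum is at most $i$. This cannot increase $\kappa$. If $i$ is even and $\kappa$ is preserved, all the new parts are even. Hence the forward blocks satisfy a closed system of the form (2).

**Backward blocks.** Fix $j$ with $2\le j\le k$, and let $q=\lfloor j/2\rfloor$. Introduce vector indeterminates $v=(v_2,\dots,v_q)$, where $v_i$ has degree $i$. For $0\le a<j/2$ expand
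$$[f(z+v_2+\dots+v_q)]_{j-a}=\sum_\nu T_{j,a,\nu}(f,z)\,v^\nu.$$
Divide each $\nu$ into $\lambda$ and $\mu$ by Lemma 3.2. Then $\lambda\in\mathcal A$. Put
$$\sigma_{j,a}(v)=\sum_\nu T_{j,a,\nu}(f,z)\,(w^\lambda\odot v^\mu),$$
where $\odot:S^\lambda V\otimes S^\mu V\to S^\nu V$ is taken factor by factor.

Let $F_i(v)$ and $J_c(v)$ be obtained from $F_i$ and $J_c$ by substituting $v_2,v_3,\dots$ for $w_2,w_3,\dots$. Define $V$-valued polynomials $\beta_{j,a}(v)$, vanishing at $t_0$, by
$$\boxed{\dot\beta_{j,a}=\sigma_{j,a}-\sum_{i=2}^q\frac{\partial\beta_{j,a}}{\partial v_i}F_i(v)+\sum_{a<b<j/2}J_{b-a}(v)\,\beta_{j,b}.}\tag{8}$$
These equations close on polynomials of total degree $j-a$ in $(z,v)$ of the form
$$\beta_{j,a}=\sum_{\kappa(a)+\kappa(\mu)\le j-2}\beta_{j,a,\mu}(t,z)\,v^\mu.$$
Indeed, the first term of (8) has this form by Lemma 3.2. The second cannot increase $\kappa(\mu)$. The third replaces $b$ by $a$ and adds parts of sum at most $b-a$, so it cannot increase $\kappa(b)+\kappa(\mu)$.

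The backward blocks are the coefficients $\beta_{j,a,\mu}\in\mathrm{Hom}(S^\mu V,V)$. They have rank $\#\mu+1$ and degree $j-a-|\mu|$. Taking coefficients in (8) gives equations of the form (2).

**Proposition 3.3.** *The forward and backward blocks form a complete graded family. Every block satisfies $e+l\le2h$, and the only blocks that are not thin are:*

1. *the constant block $1$;*
2. *the block $\beta_{k,0,\emptyset}$, if $k$ is odd;*
3. *the block $x_*=w_2^{\odot r}$, with $r=2h/3$, if $3\mid h$.*

*Proof.* By (1), (6) and (8),
$$\frac d{dt}\sum_aP_a\,\beta_{j,a}(w)=\sum_aP_a\,\sigma_{j,a}(w).$$
The right-hand side is $\dot\tau_j$ by Lemma 3.1. Comparing initial values, we obtain
$$\tau_j=\sum_{a<j/2}P_a\,\beta_{j,a}(w_2,\dots,w_q).\tag{9}$$
The right-hand side of (9) involves only $w_i$ with $i<j$. So (7) and (9) give $w_2,\dots,w_k$ successively, and the family is complete.

A non-constant forward block has $e<l$ and $e+l\le\kappa(\lambda)\le2h$. If $e+l=2h$, all parts are even and satisfy $\kappa(i)=i+1$, so they all equal $2$.

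For a backward block,
$$l-e\ge j-1-\kappa(a)-\kappa(\mu)\ge1,\qquad e+l=j+1-a-(|\mu|-\#\mu)\le2h.$$
The last inequality is an equality only if $j=k=2h-1$, $a=0$ and $\mu=\emptyset$. $\square$

**Lemma 3.4.** *If $3\mid h$ and $h\ge6$, the block $x_*$ can be replaced by thin blocks. The family remains complete, and the other blocks keep their spaces and degrees.*

*Proof.* Let $x_I$ collect the blocks of degree at least $2r$ other than $x_*$. Let $x_<$ collect those of degree less than $2r$. The latter form a closed subsystem containing $w_2$ and $w_2^{\odot(r-1)}$. Write
$$\dot x_I=Cx_I+Rx_*+Qx_<.$$
Define $N=(N_b)_{b\in I}$, with $N_b\in\mathrm{Hom}(V,E_b)$ and $N(t_0)=0$, by
$$\dot Nv=CNv+R\big(w_2^{\odot(r-1)}\odot v\big),\qquad v\in V.$$
Since $\dot w_2=f_2(z)$, the function $\tilde x_I=x_I-Nw_2$ satisfies
$$\dot{\tilde x}_I=C\tilde x_I+Qx_<-Nf_2(z).$$
Thus $(x_<,N,\tilde x_I)$ is a complete graded family.

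The block $N_b$ has rank $e_b+1$ and degree $l_b-2$, whose sum is less than $2h$. If $b$ is thin, then $e_b\le3r-1-l_b\le r-1$. Otherwise $e_b=1\le r-1$. As $r\ge4$, we get $e_b+1\le r<2r-2\le l_b-2$. So $N_b$ is thin. $\square$

**Proof of the upper bounds for $\Lambda$ in (a) and (b).** Apply Lemma 3.4 when possible and fold at level $h$. The blocks that are not thin give the following spaces.

| Space | Present when | Leading term of the dimension |
|---|---|---|
| $S^hV$ | always | $n^h/h!$ |
| $V\otimes S^{h-1}V^*$ | $k$ is odd | $h\,n^h/h!$ |
| $S^2V\otimes V^*$ | $k=4,5$ | $3\,n^3/3!$ |

The number of thin blocks depends only on $k$. This yields the constant $c_k$ for $k\ne4$. For $k=4$ the smaller system of §5.2 yields $c_4=3$.

For the uniform bound, consider all partitions $\lambda$ with $e$ parts and sum $l$. A basis monomial of one of the spaces $S^\lambda V$ is a multiset of $e$ pairs (coordinate, part). After sorting, it is determined by a monomial of degree $e$ and a composition of $l$. These spaces therefore have total dimension at most $2^ld_{n,e}$. In our family $l\le k+2$.

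Each $\mathcal M_b$ has rank at most $h$. It is the tensor product of one such space or its dual, at most two factors of rank one, and one symmetric power. Moreover,
$$d_{n,i_1}d_{n,i_2}d_{n,i_3}d_{n,i_4}\le4^hd_{n,h}\qquad\text{if } i_1+\dots+i_4\le h,$$
because a monomial of degree at most $h$ has at most $4^h$ ordered factorisations into four monomials. There are $O(k^4)$ choices of $j,a,e,l$. The total size is thus $O(k^44^kd_{n,h})$. $\square$

### 3.3 Hamiltonian systems

Suppose $X$ is Hamiltonian for the standard symplectic form $\Omega$. Then $Y_1$ is symplectic, $f$ is Hamiltonian and $u$ is a symplectic $k$-jet. Two replacements give the constants $c_k^H$. In each, the new block takes the position of the old one in the triangular ordering, so condition 3 of Definition 2.1 is preserved.

**The last block.** For odd $k$, let $x_{\rm top}$ be $\beta_{k,0,\emptyset}$, or its modification in Lemma 3.4. For $k=4$, let it be the block $x_4$ of §5.2. This block occurs on no right-hand side, and it is not needed to recover $w_2,\dots,w_{k-1}$. It differs from $w_k$ by an expression in the other blocks.

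Replace it by the scalar $\Omega(z,x_{\rm top})$, of rank $0$ and degree $k+1$. The new family determines $S(z)=\Omega(z,w_k)$. The degree-$k$ part of the identity $\Omega(Du\,z,Du\,y)=\Omega(z,y)$ gives
$$(k+1)\,\Omega(y,w_k)=DS(z)y+\sum_{i=2}^{k-1}i\,\Omega\big(w_i,Dw_{k+1-i}\,y\big),\qquad y\in V.$$
So the family is still complete. The new block folds to $S^hV^*$, which contributes $n^h/h!$ to leading order.

**The block $w_2^{\odot2}$ for $k=5$.** Let $H$ be the cubic form with $DH(z)y=\Omega(y,f_2(z))$. Define a cubic form $\Theta(y)$, vanishing at $t_0$, by
$$\dot\Theta(y)=\Omega(y,w_2)\,DH(y)z-\Omega(z,w_2)\,H(y).$$
Differentiate in $y$ in the direction $z$. Two terms cancel, and $D^2H(y)(z,z)=2DH(z)y$. What remains is $2\,\Omega(y,w_2)\,\Omega(y,\dot w_2)$. Hence
$$D\Theta(y)z=\Omega(y,w_2)^2.$$
We may therefore replace $w_2^{\odot2}$ in every equation by a linear expression in $\Theta$, of degree one in $z$. The block $\Theta$ has rank $3$ and degree $3$, so it folds to $S^3V^*$.

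After these replacements each block of folded rank $h$ contributes $n^h/h!$ to leading order. There is one such block for even $k$, two for odd $k\ne5$, and three for $k=5$. This proves the upper bound for $\Lambda^H$ in (b).

### 3.4 Monodromy matrices and Galois groups

Let $\widetilde G$ and $G_k$ be the Galois groups of (5) and $\mathrm{LVE}^k_\psi$, represented through $\Psi$ and $\Phi_k$.

**Proposition 3.5.** *The map $\pi$ of Lemma 2.2 restricts to a surjective morphism $\widetilde G\to G_k$ with unipotent kernel. Let $\gamma$ be a loop at $t_0$ along which the $A_j$ continue holomorphically to themselves. If $\Psi_\gamma$ is the monodromy matrix of* (5)*, then that of $\mathrm{LVE}_\psi^k$ is $\pi(\Psi_\gamma)$.*

*Proof.* Let $\sigma$ be a differential automorphism over $K$, with $\sigma\Psi=\Psi g$ and $\sigma\Phi_k=\Phi_kg'$. Since $\pi$ has constant coefficients, $\pi(\Psi g)=\Phi_kg'$. The matrix $g$ is block-triangular with invertible diagonal blocks, so we may evaluate at $t_0$. This gives $g'=\pi(g)$. The same argument applies to analytic continuation.

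Surjectivity follows from the Galois correspondence [16, Ch. 1]. An element of the kernel fixes $Y_1$, hence every diagonal block of $\Psi$. It is therefore unipotent. $\square$

**Remark 3.6.** Two monodromy matrices of $\mathrm{LVE}^k_\psi$ commute exactly when $\pi(\Psi_\gamma\Psi_{\gamma'})=\pi(\Psi_{\gamma'}\Psi_\gamma)$. The commutation test of [13] can thus be performed on (5). The Morales–Ramis–Simó condition concerns $\pi(\widetilde G^\circ)$. We do not claim that integrability makes $\widetilde G^\circ$ itself abelian.

## 4. Lower bounds

### 4.1 A system with large Galois group

In the general case put $m=n-1$ and $\mathfrak s=\mathfrak{sl}_m$. Let $\mathfrak u$ consist of the vector fields of degrees $2,\dots,k$ on $\mathbb C^m$. In the Hamiltonian case put $m=n/2-1$ and $\mathfrak s=\mathfrak{sp}_{2m}$. Let $\mathfrak u$ consist of the Hamiltonian fields of these degrees on $\mathbb C^{2m}$.

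In both cases set $\mathfrak g=\mathfrak s\ltimes\mathfrak u$, with bracket $[g,g']=Dg\,g'-Dg'\,g$ truncated above degree $k$. Choose a basis $g_1,\dots,g_p$ of $\mathfrak g$ made up of nilpotent elements of $\mathfrak s$ and elements of $\mathfrak u$. Consider
$$\dot x=1,\qquad\dot y=\varepsilon\sum_{i=1}^p\frac{g_i(y)}{x-i},\qquad\psi=(t,0),\qquad t_0=0.\tag{10}$$
In the Hamiltonian case add a momentum $p_x$, zero along $\psi$, and use the Hamiltonian $p_x+\varepsilon\sum_iH_i(y)/(x-i)$. Here $H_i$ generates $g_i$ and $H_i(0)=0$. In both cases $K=\mathbb C(t)$.

**Lemma 4.1.** *For small $\varepsilon\ne0$, the Lie algebra of $\mathrm{Gal}(L_k/K)$ is isomorphic to $\mathfrak g$.*

*Proof.* Let $\phi_{t,s}$ be the flow of the $y$-equation from $x=s$ to $x=t$. The full flow is given by
$$\phi_{t+x_0,x_0}=\phi_{t+x_0,t}\circ\phi_{t,0}\circ\phi_{0,x_0}.$$
All three factors fix $y=0$, and the outer ones have Taylor coefficients in $K$. The momentum $p_x$ is determined by conservation of energy. Hence $L_k$ is generated by the $k$-jet of $\phi_{t,0}$. It is thus the Picard–Vessiot extension of
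$$\dot\Phi=\varepsilon\sum_i\frac{R(g_i)}{t-i}\,\Phi,$$
where $R$ is the faithful representation of $\mathfrak g$ by linearised variational matrices.

The algebra $R(\mathfrak g)$ is algebraic, being the semidirect sum of a semisimple algebra and an algebra of nilpotent matrices. So the Galois group has dimension at most $\dim\mathfrak g$ [16, Prop. 1.31].

The residues are nilpotent, so the monodromy $M_i$ around $t=i$ is unipotent. Therefore
$$\log M_i=2\pi\sqrt{-1}\,\varepsilon R(g_i)+O(\varepsilon^2)$$
lies both in $R(\mathfrak g)$ and in the Galois Lie algebra. For small $\varepsilon\neq0$ these logarithms form a basis of $R(\mathfrak g)$. $\square$

Fix such an $\varepsilon$ and a linearisation of (10) of size $d$. Its Galois Lie algebra $\mathfrak h\subset\mathfrak{gl}_d$ maps onto $\mathfrak g$. By Levi's theorem $\mathfrak s$ lifts to $\mathfrak h$, so $\mathbb C^d$ is an $\mathfrak s$-module.

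### 4.2 Weights

For a weight $\mu$ of $\mathfrak s$, let $o(\mu)$ be the size of its Weyl orbit. Any finite-dimensional $\mathfrak s$-module having the weight $\mu$ has dimension at least $o(\mu)$.

**Lemma 4.2.** *Let $a_1,\dots,a_r\in\mathfrak u$ be weight vectors of non-zero weights, with a non-zero iterated bracket. Then $\mathbb C^d$ has weights $\mu_0,\dots,\mu_r$ whose successive differences are the weights of the $a_i$ in some order, and*
$$d\ge o(\mu_0)+\dots+o(\mu_r).$$

*Proof.* We use two standard facts [3, Ch. I, §§5–6]. A surjective morphism maps the radical onto the radical. The ideal $\mathfrak r=[\mathfrak h,\mathrm{rad}\,\mathfrak h]$ annihilates every finite-dimensional simple $\mathfrak h$-module.

By the first fact, $\mathfrak r$ maps onto $[\mathfrak g,\mathfrak u]$, which contains every $a_i$. Lift each $a_i$ to a vector of the same weight in $\mathfrak r$. The iterated bracket of the lifts is non-zero. Hence their product, in some order, is non-zero on some weight vector $\xi_0$.

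Applying the factors one at a time gives non-zero weight vectors $\xi_0,\dots,\xi_r$. Fix a composition series of the $\mathfrak h$-module $\mathbb C^d$. By the second fact, the smallest term containing $\xi_i$ strictly decreases with $i$. So the $\xi_i$ have non-zero images in distinct composition factors, and the bound follows. $\square$

Number the coordinates $0,\dots,m-1$. Let $I$ be a set of indices with $2\le|I|\le k$, and let $i\notin I$. Write $\langle I;i\rangle$ for the monomial field $\big(\prod_{j\in I}y_j\big)\partial_i$, or for its cotangent lift in the Hamiltonian case. Its **index set** is $I\cup\{i\}$. With a suitable sign convention its weight is $\sum_{j\in I}\epsilon_j-\epsilon_i$. For pairwise disjoint $I,J,\{e\},\{i\}$ with $|I|+|J|\le k$,
$$\big[\langle I;e\rangle,\langle J\cup\{e\};i\rangle\big]=\pm\langle I\cup J;i\rangle.\tag{11}$$

Weights of $\mathfrak{sp}_{2m}$ are vectors in $\mathbb Z^m$. Weights of $\mathfrak{sl}_m$ are such vectors modulo $(1,\dots,1)$, and we choose a representative in which $0$ is a most frequent coordinate. Let $s=s(\mu)$ be the number of non-zero coordinates. Counting permutations, or signed permutations, gives
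$$\begin{aligned}
&\mathfrak{sl}_m:&&o(\mu)\ge\tbinom ms,\ \text{ and }\ o(\mu)\ge s\tbinom ms\ \text{ if the non-zero coordinates are not all equal};\\
&\mathfrak{sp}_{2m}:&&o(\mu)\ge2^s\tbinom ms.
\end{aligned}\tag{12}$$

**Lemma 4.3.** *Let $m\ge5k$, $1\le q\le k$ and $d<\binom m{q+1}$. Then every weight of $\mathbb C^d$ has $s(\mu)\le q$. If two weights differ by the weight of a monomial $\langle I;i\rangle$, their representatives differ by exactly $\sum_{j\in I}\epsilon_j-\epsilon_i$.*

*Proof.* Suppose $s>q$. In the symplectic case,
$$2^s\tbinom ms\ge\tbinom s{q+1}\tbinom ms\ge\tbinom m{q+1}.$$
For $\mathfrak{sl}_m$ with $s\le m-q-1$, we have $\binom ms\ge\binom m{q+1}$. In the remaining case every coordinate value occurs at most $q$ times. Some union of level sets then has size $s'$ with $q+1\le s'\le2q$, so $o(\mu)\ge\binom m{s'}\ge\binom m{q+1}$. Each case contradicts the bound on $d$.

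In the last assertion the discrepancy is a constant vector with at most $2q+k+1<m$ non-zero coordinates. It is therefore zero. $\square$

### 4.3 Arbitrary linearisations

We prove the lower bounds in (a) and (b). Let $m\ge5k$. If $d\ge\binom m{h+1}$, those bounds hold. Otherwise Lemma 4.3 applies with $q=h$, and it suffices to prove
$$d\ge c_k\binom mh\quad\text{for }\mathfrak{sl}_m,\qquad d\ge c_k^H\,2^h\binom mh\quad\text{for }\mathfrak{sp}_{2m}.\tag{13}$$

Apply Lemma 4.2 to the single field $\langle1,\dots,k;0\rangle$. Then $s(\mu_0)+s(\mu_1)\ge k+1$.

If $k=2h-2$, one of the two weights has $s=h$. If $k=2h-1$, both do, and their supports partition $\{0,\dots,k\}$. The weight whose support contains $0$ then has coordinates of both signs. By (12), this proves (13) except for $c_5$, $c_5^H$ and $c_4$.

**The case $k=5$.** Use the four fields
$$\langle1,2;6\rangle,\quad\langle3,4;7\rangle,\quad\langle6,7;8\rangle,\quad\langle5,8;0\rangle.$$
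By (11) they have an iterated bracket equal to $\pm\langle1,\dots,5;0\rangle$. The preceding argument applies to $\mu_0$ and $\mu_4$. Together they contribute at least $4\binom m3$ in the general case and $2\cdot2^3\binom m3$ in the Hamiltonian case. Moreover, $\mu_0$ is supported in $\{0,\dots,5\}$ and has coordinate sum $-3$ or $-1$.

Each of the four weights has coordinate sum $1$, so $\mu_2$ has coordinate sum $\pm1$. The sum of any two of them has exactly two non-zero coordinates among the indices $6,7,8$, each equal to $\pm1$. By parity, $\mu_2$ has a third non-zero coordinate. Its three non-zero coordinates cannot be equal, since their sum is $\pm1$. Adding $o(\mu_2)$ gives $c_5=7$ and $c_5^H=3$.

**The case $k=4$ for $\mathfrak{sl}_m$.** Use $\langle1,2;5\rangle$, $\langle3,4;6\rangle$ and $\langle5,6;0\rangle$. Suppose $d<3\binom m3$. By (12), every weight with $s=3$ then has three equal non-zero coordinates. We have
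$$\mu_3-\mu_0=\epsilon_1+\dots+\epsilon_4-\epsilon_0.$$
Both supports have size at most three. They must therefore lie in $\{0,\dots,4\}$, and one of them has size three. Replacing the sequence by $(-\mu_3,\dots,-\mu_0)$ if necessary, assume $s(\mu_0)=3$.

The weight $\mu_3$ is non-zero at the other two indices, so it vanishes on at least two points of the support of $\mu_0$. The common non-zero coordinate of $\mu_0$ is therefore $-1$. Its support cannot contain $0$, since $\mu_3$ would then have coordinates $-2,1,1$. Hence $\mu_3=\epsilon_i-\epsilon_0$ for some $i\in\{1,\dots,4\}$.

Each of the three index sets meets $\{0,i\}$ in at most one point, so $s(\mu_2)\ge3$. But $\mu_2$ has coordinate sum $-1$, so it cannot consist of three equal non-zero coordinates. This contradiction proves (13), and completes the proof of (a) and (b). $\square$

### 4.4 Exact linearisations

We prove (c). The upper bound is $D_{n,k}$. For the lower bound, take an exact linearisation of (10), so that $\mathfrak g$ itself acts faithfully on $\mathbb C^d$. We may assume $m\ge5k$ and $d<\binom m{k+1}$, and apply Lemma 4.3 with $q=k$.

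**Lemma 4.4.** *Suppose a monomial $g$ with index set $S$ maps the weight space of $\mu$ non-trivially into that of $\nu$. Suppose $\mu$, or equivalently $\nu$, has at least $r$ non-zero coordinates outside $S$. Then some weight of $\mathbb C^d$ has at least $|S|-1+r$ non-zero coordinates.*

*Proof.* We use induction on $|S|\ge3$. If $\mu$ or $\nu$ vanishes at no more than one index of $S$, we are done. This always happens when $|S|=3$, since the two weights have no common zero in $S$.

Otherwise choose $i,i'\in S$ with $\nu(i)=0$ and $\mu(i')=0$. Then $\mu(i)\ne0$ and $\nu(i')\ne0$. Choose an index $e$ outside $S$ and outside both supports. By (11), $g=\pm[g',g'']$ for monomials $g',g''$ with respective index sets
$$\{i,i',e\}\qquad\text{and}\qquad(S\setminus\{i,i'\})\cup\{e\}.$$

One of $g''g'$ and $g'g''$ is non-zero on the weight space of $\mu$. In the first case, $g''$ maps some weight space non-trivially into that of $\nu$, and $\nu(i')\neq0$. In the second case, $g''$ is non-zero on the weight space of $\mu$, and $\mu(i)\ne0$. Either way the induction hypothesis applies to $g''$, with $|S|-1$ and $r+1$. $\square$

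By faithfulness, Lemma 4.4 applies to $\langle1,\dots,k;0\rangle$ with $r=0$. It gives a weight with $s=k$. By (12), $d\ge\binom mk$ in the general case and $d\ge2^k\binom mk$ in the Hamiltonian case. Both bounds equal $n^k/k!+O(n^{k-1})$, which proves (c). $\square$

### 4.5 Fixed dimension

We prove (d), starting with the lower bound. Here $m=n-1\ge2$. Apply Lemma 4.2 to $y_0^2\partial_1$ and $k-2$ copies of $y_0^2\partial_0$. Their iterated bracket is a non-zero multiple of $y_0^k\partial_1$.

The $k$ integers $\mu_i(0)-\mu_i(1)$ are strictly increasing. At least $k/2$ of them thus have absolute value at least $k/4-1$. By the proof of Lemma 4.2, the weights $\mu_i$ occur in distinct composition factors.

An $\mathfrak{sl}_m$-module with a weight satisfying $|\mu(0)-\mu(1)|=w$ has a constituent whose highest weight $\chi$ satisfies $\chi(0)-\chi(m-1)\ge w$. By Weyl's formula [7, §15.3], this constituent has dimension
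$$\prod_{i<j}\frac{\chi(i)-\chi(j)+j-i}{j-i}.$$
All factors are at least $1$. The factor $(0,m-1)$ is at least $w/(2m)$. So is one of the factors $(0,i)$ and $(i,m-1)$ for each $0<i<m-1$. The dimension is therefore at least $(w/2m)^{m-1}$. Summing over the composition factors bounds $d$ below by a positive multiple of $k^m$.

For the upper bound, take any $(X,\psi)$ and assume $X_1(\psi(t_0))\ne0$. Use the coordinates $(\theta,\eta)\mapsto\psi(\theta)+(0,\eta)$, with $\eta\in\mathbb C^{n-1}$, and put $\delta=t-\theta$. The derivatives $d\eta/d\theta$ and $d\delta/d\theta$ are power series in $\eta$ without constant term, with coefficients in $K$. Modulo degree $k+1$, the function $\delta$ and the non-constant monomials in $\eta$ therefore satisfy a linear system over $K$. Its size is $D_{n-1,k}+1=d_{n,k}$.

Its principal fundamental matrix gives the $k$-jets of $\eta(\theta;\eta_0)$ and $\delta(\theta;\eta_0)$. Put $\Gamma_t(s,\eta)=\varphi(s,\psi(t)+(0,\eta))$. This is a local diffeomorphism with Taylor coefficients in $K$, and
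$$\varphi\big(t-t_0,\Gamma_{t_0}(s,\eta_0)\big)=\Gamma_t\big(s-\delta(t;\eta_0),\,\eta(t;\eta_0)\big).$$
This recovers the $k$-jet of the flow, so $\Lambda(n,k)\le d_{n,k}=O(k^{n-1})$. The proof of Theorem 1.3 is complete. $\square$

## 5. Examples

For small $k$ the families can be written down directly. Each equation below follows from (1) by differentiation.

### 5.1 Order three

The blocks $1,w_2,w_3$ satisfy $\dot w_2=f_2(z)$ and $\dot w_3=Df_2(z)w_2+f_3(z)$. Fold at level $2$ and rescale the blocks by constants. The result, for $\xi_1\in S^2V$, $\xi_2\in V$ and $\xi_3\in\mathrm{End}\,V$, is
$$\begin{aligned}
\dot\xi_1&=2(A_1\odot\mathrm{Id})\,\xi_1,\\
\dot\xi_2&=A_1\xi_2+A_2\xi_1,\\
\dot\xi_3&=A_1\xi_3-\xi_3A_1+3A_2(\xi_2\odot\mathrm{Id})+A_3(\xi_1\odot\mathrm{Id}).
\end{aligned}$$
Here $2(A_1\odot\mathrm{Id})$ is the Lie algebra action of $A_1$ on $S^2V$, and $(\xi\odot\mathrm{Id})y=\xi\odot y$. The solution with initial value $(z^{\odot2},0,0)$ gives
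$$Y_2z^{\odot2}=\xi_2,\qquad Y_3z^{\odot3}=\xi_3Y_1z.$$
The size is $3n(n+1)/2$.

### 5.2 Order four

Define $B\in\mathrm{End}\,V$, of degree $2$ in $z$, by
$$\dot B=Df_2(w_2)+\tfrac13Df_3(z),\qquad B(t_0)=0.$$
Then $w_3=Bz$. Since
$$\dot w_4=Df_2(z)w_3+f_2(w_2)+Df_3(z)w_2+f_4(z),$$
the function $x_4=w_4-\frac12Bw_2$ satisfies
$$\dot x_4=Df_2(z)Bz-\tfrac12Bf_2(z)+\tfrac56Df_3(z)w_2+f_4(z).$$
So $(1,w_2,B,x_4)$ is a complete graded family. Folding at level $2$ gives
$$\mathcal M=S^2V\oplus V\oplus\mathrm{End}\,V\oplus(V\otimes S^2V^*),$$
of dimension $n(n+1)(n+3)/2$.

### 5.3 Order five

Now define $B$ by $\dot B=Df_2(w_3)$ and $B(t_0)=0$. The function $x_5=w_5-Bw_2$ satisfies
$$\dot x_5=Df_2(z)w_4-Bf_2(z)+Df_3(z)w_3+\tfrac12D^2f_3(z)w_2^{\odot2}+Df_4(z)w_2+f_5(z).$$
The family $(1,w_2,w_3,w_4,w_2^{\odot2},B,x_5)$ is complete. Folding at level $3$ gives size $d_{n,3}+n^3+4n^2+n$.

The following table compares these sizes with those of $\mathrm{LVE}^k_\psi$ and of the normal reduction in §4.5.

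| $n$ | $k$ | $\mathrm{LVE}^k_\psi$ | Normal reduction | Folded system |
|---|---|---|---|---|
| 12 | 3 | 454 | 364 | 234 |
| 12 | 4 | 1819 | 1365 | 1170 |
| 12 | 5 | 6187 | 4368 | 2680 |
| 24 | 3 | 2924 | 2600 | 900 |
| 24 | 4 | 20474 | 17550 | 8100 |
| 24 | 5 | 118754 | 98280 | 18752 |

For small $n$ the earlier systems can be smaller than the folded one. The comparison concerns sizes of linear systems. It makes no claim about the cost of integrating the non-linear variational equations numerically, as is done in [10].
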